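\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbr}{\mathbb R}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\bH}{\bar H}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\cohdim}{cohdim}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Collisions, Coverings and Cohomological Dimension of Braid Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kallel's bound on the cohomological dimension of the
spaces of unordered configurations of points on a manifold. We add one point
at a time, apply the Gysin sequence of the locus where the new point meets an
old one, and then descend along a finite covering. No symmetric products,
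spectral sequences or cell structures are used, and the connectivity theorem of
Nakaoka on which the original proof rests is not needed. The argument applies
to all topological manifolds and allows coefficients in any module over the
symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

Configurations of distinct points on a manifold give rise to the braid groups,
to models of iterated loop spaces and to approximations of spaces of sections.
In computing with such a space, or in running an obstruction argument over it,
one first wants to know in which degree its cohomology stops. This degree lies
well below the dimension. Kallel \cite{kallel} bounded it in terms of the
dimension and the connectivity of the underlying manifold.

Let $F(M,k)\subset M^k$ be the space of $k$-tuples of distinct points of $M$.
Its quotient $B(M,k)$ by the free action of the symmetric group $\Sym_k$ is the
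$k$-th \emph{braid space} of $M$. Our purpose is to derive Kallel's bound from
the standard exact sequences of singular cohomology.

Section \ref{basic} fixes notation and treats the case of one point and the
passage to a finite quotient. Section \ref{collisions} contains the induction
and the proof of the theorem. An appendix deals with a point-set question that
arises only when a wild closed subset is removed from $M$. It is not needed
for the subsets handled by the original proof.

We now state the result and compare the method with earlier ones. Manifolds are
topological, Hausdorff and second countable.

\subsection{Connectivity and the Dimension Bound}
For a local system $L$ on a manifold $X$, let $\pm L$ be its tensor product with
the orientation sheaf of $X$. We write $\cohdim_{\pm\bbz}(X)$ for the largest
$i$ with $H^i(X;\pm\bbz)\neq0$, and $\cohdim(X)$ for the same number with
constant coefficients $\bbz$.

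\begin{theorem}[{Kallel \cite[Theorem 1.1]{kallel}}]\label{main}
Let $M$ be a compact connected manifold of dimension $d\geq1$, and let
$U\subset M$ be a closed subset, disjoint from $\partial M$, with $M-U$
connected. Put $\overline M=M/(U\cup\partial M)$ if
$U\cup\partial M\neq\emptyset$, and $\overline M=M$ otherwise. If $\overline M$
is $r$-connected, $0\leq r<\infty$, then for $k\geq2$
\[
\cohdim_{\pm\bbz}B(M-U,k)\leq
\begin{cases}
(d-1)k-r+1,&\text{if } U\cup\partial M=\emptyset,\\
(d-1)k-r,&\text{if } U\cup\partial M\neq\emptyset.
\end{cases}
\]
If $M$ is orientable, the same bounds hold for $\cohdim B(M-U,k)$.
\end{theorem}

In \cite{kallel} the last assertion is made for even $d$. The proof below gives
it for all $d$, because it shows that $H^i(B(M-U,k);\pm L)$ vanishes above the
stated bounds for every $\Sym_k$-module $L$.

\begin{remark}
Both bounds are attained in every dimension, as observed in \cite{kallel}. Take
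$M=S^d$, $r=d-1$ and $k=2$. For $U=\emptyset$ the bound is $d$, and
$B(S^d,2)\simeq\bbr P^d$ has $H^d(-;\pm\bbz)=\bbz/2$. For $U$ a point the bound
is $d-1$, and $B(\bbr^d,2)\simeq\bbr P^{d-1}$ has $H^{d-1}(-;\pm\bbz)=\bbz$.
The twisting here is by the orientation sheaf of the braid space.
\end{remark}

\subsection{Adding One Point}
The proof in \cite{kallel} dualizes the braid space to a pair of truncated
symmetric products. The estimate itself is then taken from Nakaoka
\cite[Proposition 4.3]{nakaoka}: for an $r$-connected complex $Y$, the orbit
space of $Y^{\wedge k}$ modulo the fat diagonal has no reduced homology below
degree $k+r$. The duality step assumes that $U\subset M$ is a cofibration
\cite[\S3.1]{kallel}.

More recently, Idrissi \cite[Proposition 1.6.1]{idrissi} obtained the same
number as a bound for the homotopy dimension of $F(M,k)$, when $M$ is smooth,
closed and simply connected and $d\geq3$. He uses the Fadell--Neuwirth
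fibrations. In the generality of Theorem \ref{main} that route runs into
cohomology of $M-U$ with local coefficients, which the hypothesis does not
control. For example, the complement of a non-trivial knot in $S^3$ has $r=1$,
and yet it has non-zero $H^2$ with suitable local coefficients.

We use instead the decomposition
\begin{equation}\label{decomposition}
F(N,k)\times N\ =\ F(N,k+1)\ \cup\ \bigl(k\text{ disjoint copies of }F(N,k)\bigr),
\end{equation}
which says that a new point either avoids the old ones or lands on exactly one
of them. Since the left side is a product, no monodromy enters. The Gysin
sequence of \eqref{decomposition} shows that, on an open manifold, each new
point kills one more cohomology group, counted from the top.

The ingredients are all known. Exact sequences of this kind are used by
Eastwood and Huggett \cite{eh} and by Arabia \cite{arabia}, and Petersen
\cite{petersen} organizes all collisions at once into a spectral sequence. The
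reduction of a closed manifold to a punctured one goes back to McDuff
\cite{mcduff} and also appears in \cite[\S4]{kallel}. The descent in Lemma
\ref{cover} is the dimension shifting of group cohomology. What we add is that
these elementary steps suffice for the whole of Theorem \ref{main}.

\section{Basic Properties of the Top Cohomology}\label{basic}

In this section manifolds have no boundary and need not be connected. It is
convenient to count degrees down from the top. For an $n$-manifold $X$ and a
local system $L$, set
\[
\bH_q(X;L):=H^{n-q}(X;\pm L).
\]
These groups vanish for $q<0$. Define
\[
\gap(X):=\inf\{q\mid \bH_q(X;A)\neq0\text{ for some abelian group }A\},
\]
so that $\cohdim_{\pm\bbz}(X)\leq n-\gap(X)$. We use three standard facts, valid
for every abelian group $A$.

\smallskip
\noindent\emph{The Gysin sequence.} If $Z\subset X$ is a locally flat
submanifold which is closed as a subset, there is an exact sequence
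\begin{equation}\label{gysin}
\cdots\to\bH_q(Z;A)\to\bH_q(X;A)\to\bH_q(X-Z;A)\to\bH_{q-1}(Z;A)\to\cdots.
\end{equation}
This is the cohomology sequence of the pair $(X,X-Z)$, combined with the Thom
isomorphism $H^{n-q}(X,X-Z;\pm A)\cong H^{\dim Z-q}(Z;\pm A)$; see
\cite{iversen,spanier}.

\smallskip
\noindent\emph{The K\"unneth formula.} We have
$\bH_q(X\times Y;A)\cong\bigoplus_{a+b=q}\bH_a(X;\bH_b(Y;A))$, and hence
\begin{equation}\label{kunneth}
\gap(X\times Y)\geq\gap(X)+\gap(Y).
\end{equation}
This form of the formula needs no finiteness hypothesis. Indeed, let $C$ and $D$
be the singular chain complexes of $X$ and $Y$ with coefficients $\pm\bbz$. By
the Eilenberg--Zilber theorem, $H^*(X\times Y;\pm A)$ is computed by
$\Hom(C\otimes D,A)=\Hom(C,\Hom(D,A))$. Here $C$ is free, and $\Hom(D,A)$, like
any complex of abelian groups, is quasi-isomorphic to its cohomology.

\smallskip
\noindent\emph{Poincar\'e duality.} The group $\bH_q(X;A)$ is the $q$-th
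homology of the complex of locally finite singular chains of $X$ with
coefficients in $A$ \cite{spanier}. If the one-point compactification
$X^+=X\cup\{\infty\}$ is locally contractible at $\infty$, this is
$\tilde H_q(X^+;A)$.

\smallskip
Duality is needed only for configurations of a single point.

\begin{lemma}\label{one}
If $N$ is a connected non-compact manifold and $N^+$ is $r$-connected, $r\geq0$,
then $\gap(N)\geq r+1$.
\end{lemma}

\begin{proof}
Suppose that $N^+$ is locally contractible at $\infty$. Then
$\bH_q(N;A)=\tilde H_q(N^+;A)$, which vanishes for $q\leq r$ by the Hurewicz and
universal coefficient theorems. This covers $N=M-(U\cup\partial M)$ whenever
$U\subset M$ is a cofibration. The appendix removes the assumption at $\infty$.
\end{proof}

The next lemma lets us forget the ordering of the points.

\begin{lemma}\label{cover}
Let a finite group $G$ act freely on a manifold $X$, and regard a $G$-module $L$
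as a local system on $X/G$. Then $\bH_q(X/G;L)=0$ for $q<\gap(X)$.
\end{lemma}

\begin{proof}
We induct on $q$, for all $L$ at once, starting from $q<0$. Let $A$ be the
underlying abelian group of $L$, and let $K$ be the kernel of the surjection of
$G$-modules $\bbz[G]\otimes A\to L$, $g\otimes a\mapsto ga$. As the covering
$X\to X/G$ is finite, the local system $\bbz[G]\otimes A$ is the direct image of
the constant system $A$. The orientation sheaf of $X/G$ pulls back to that of
$X$, so $\bH_q(X/G;\bbz[G]\otimes A)=\bH_q(X;A)$. The coefficient sequence
therefore reads
\[
\bH_q(X;A)\longrightarrow\bH_q(X/G;L)\longrightarrow\bH_{q-1}(X/G;K).
\]
The left term vanishes for $q<\gap(X)$, and the right term vanishes by
induction.
\end{proof}

\section{Collisions and Cohomological Dimension}\label{collisions}

The estimate behind the theorem is the following.

\begin{proposition}\label{open}
Let $N$ be a manifold without boundary with $\gap(N)\geq r+1$, where $r\geq0$.
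Then $\gap F(N,k)\geq k+r$ for all $k\geq1$.
\end{proposition}

\begin{proof}
Write $F_k=F(N,k)$. The case $k=1$ is the hypothesis. Assume the claim for $k$.
For $1\leq j\leq k$, let $Z_j\subset F_k\times N$ be the graph of the map
$(x_1,\dots,x_k)\mapsto x_j$. Being a graph, $Z_j$ is a closed, locally flat
copy of $F_k$. The $Z_j$ are disjoint because the $x_j$ are distinct, and the
complement of their union is $F_{k+1}$. So \eqref{gysin} gives an exact sequence
\begin{equation}\label{step}
\bH_q(F_k\times N;A)\longrightarrow\bH_q(F_{k+1};A)\longrightarrow
\bH_{q-1}(F_k;A)^{\oplus k}.
\end{equation}
Let $q<k+1+r$. The right term vanishes by induction. The left term vanishes
because $\gap(F_k\times N)\geq(k+r)+1$ by \eqref{kunneth}. Hence the middle term
vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N=M-(U\cup\partial M)$, the interior of the connected manifold $M-U$. Then
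$B(N,k)$ is the interior of the manifold $B(M-U,k)$. By the collar theorem the
inclusion is a homotopy equivalence, and it respects orientation sheaves. We may
therefore work with $B(N,k)$.

Suppose that $U\cup\partial M\neq\emptyset$. Then $N$ is connected and
non-compact, and $N^+=\overline M$. Lemma \ref{one} and Proposition \ref{open}
give
\[
\gap F(N,k)\geq k+r.
\]

Suppose that $U\cup\partial M=\emptyset$, so that $N=M$, and choose $p\in M$.
Since $(M-p)^+=M$, the same two results give $\gap F(M-p,j)\geq j+r$ for all
$j\geq1$. The configurations in $F(M,k)$ that contain $p$ form $k$ disjoint,
closed, locally flat copies of $F(M-p,k-1)$, with complement $F(M-p,k)$. So
\eqref{gysin} gives an exact sequence
\[
\bH_q(F(M-p,k-1);A)^{\oplus k}\longrightarrow\bH_q(F(M,k);A)\longrightarrow
\bH_q(F(M-p,k);A).
\]
Both ends vanish for $q<k-1+r$, and so
\[
\gap F(N,k)\geq k+r-1.
\]

In either case, Lemma \ref{cover} shows that for every $\Sym_k$-module $L$
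\[
H^i(B(N,k);\pm L)=0\qquad\text{for } i>dk-\gap F(N,k).
\]
Taking $L=\bbz$ gives the two bounds. If $M$ is orientable, then
$F(N,k)\subset N^k$ is oriented, and a transposition multiplies the orientation
by $(-1)^d$. The orientation sheaf of $B(N,k)$ thus comes from the $d$-th tensor
power of the sign module. For this module $L$ we have $\pm L=\bbz$, which gives
the last assertion.
\end{proof}

\begin{remark}
For $r\geq1$ the induction also computes the first group that can survive. In
that case $\gap(F_k\times N)\geq k+r+2$, so the second map in \eqref{step} is an
isomorphism for $q=k+1+r$. Hence
\[
\bH_{k+r}(F(N,k);A)\cong\bH_{r+1}(N;A)^{\oplus(k-1)!}.
\]
For $N=\bbr^d$, $d\geq2$, this recovers the known top Betti number $(k-1)!$ of
$F(\bbr^d,k)$, in degree $(d-1)(k-1)$.
\end{remark}

\section{Appendix: Some Properties of One-Point Compactifications}

We prove Lemma \ref{one} with no assumption at $\infty$, so that Theorem
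\ref{main} holds for arbitrary closed sets $U$. Configuration spaces play no
role here. For $r=0$ the lemma is the standard vanishing of the top cohomology
of a connected non-compact manifold. So let $r\geq1$ and put $X=N^+$. We show
that $X$ is automatically locally $r$-connected at $\infty$. The methods are
those of shape theory; see \cite{melikhov} for related comparisons of singular
and Steenrod invariants.

A tower of groups $G_1\leftarrow G_2\leftarrow\cdots$ is \emph{pro-trivial} if
for each $n$ some map $G_m\to G_n$ is trivial. Its $\lim^1$ is trivial if, for
any elements $g_n\in G_n$, the equations $x_n=g_nx_{n+1}$ have a solution with
$x_n\in G_n$. (We omit the bonding maps from the notation.) We quote two facts.
\begin{enumerate}
\item[(T1)] A tower of countable groups with trivial $\lim^1$ satisfies the
Mittag-Leffler condition \cite{gray,geoghegan}. If its $\lim$ is also trivial,
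it is therefore pro-trivial.
\item[(T2)] Let $\{W_n\}$ be a tower of based path-connected spaces and let
$i\geq2$. If $\{\pi_j(W_n)\}$ is pro-trivial for $1\leq j<i$, then the Hurewicz
map $\{\pi_i(W_n)\}\to\{H_i(W_n)\}$ is an isomorphism of pro-groups
\cite[Chapter II, \S4]{ms}. In particular the two towers have the same $\lim$
and $\lim^1$.
\end{enumerate}

\begin{lemma}\label{push}
Let $W\subset X$ be an open neighborhood of $\infty$, and let
$\gamma:[-1,1]\to X$ be a path with $\gamma^{-1}(\infty)=\{0\}$. For some
$a<0<b$, the path $\gamma|_{[a,b]}$ lies in $W$ and is homotopic in $W$, with
fixed endpoints, to a path in $W-\infty$.
\end{lemma}

\begin{proof}
Close up $\gamma$ by a path in $N$. Since $X$ is simply connected, the resulting
loop extends to a map $f:D\to X$ of the $2$-disc. Let $z$ be the point of
$\partial D$ sent to $\infty$, and let $\Omega$ be the component of $f^{-1}(N)$
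containing $\partial D-z$. The frontier of $\Omega$ in $D$ is sent to $\infty$,
so we may redefine $f$ to be $\infty$ outside $\Omega$. Then $K=f^{-1}(X-W)$ is
a compact subset of the connected open set $\Omega$.

Choose a compact connected subsurface $P\subset\Omega$ which is a neighborhood
of $K$ in $D$ and meets $\partial D$ in a single arc, this arc containing the
domain of the closing path. The closure of the component of $D-P$ containing $z$
is a disc disjoint from $K$. It is bounded by an arc of $\partial D$ through $z$
and an arc in $P$. The restriction of $f$ to this disc is the required homotopy.
\end{proof}

Applied to a proper line in $N$, the lemma shows that the two tails of the line
can be joined outside any compact set. Thus $N$ has one end. We can therefore
choose a basis $W_1\supset W_2\supset\cdots$ of open neighborhoods of $\infty$
with each $V_n=W_n-\infty$ connected, and a path $\rho:[1,\infty]\to X$ ending at
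$\infty$ with $\rho[n,\infty)\subset V_n$. Each $W_n$ is path-connected, and we
base it at $\infty$.

\begin{lemma}\label{local}
For $1\leq i\leq r$, the towers $\{\pi_i(W_n)\}$ and $\{H_i(W_n)\}$ are
pro-trivial.
\end{lemma}

\begin{proof}
First, $\{\pi_i(W_n)\}$ has trivial $\lim$ and $\lim^1$ for every $i\geq1$,
because the $W_n$ shrink to the basepoint. If spheres $f_n$ represent an element
of $\lim$, then the homotopies $f_n\simeq f_{n+1}$ in $W_n$, for $n\geq m$,
concatenate to a null-homotopy of $f_m$ in $W_m$. If classes $g_n$ are given,
then the infinite concatenations $x_n=g_ng_{n+1}\cdots$ of representatives are
continuous and solve $x_n=g_nx_{n+1}$. What remains is to find the countability
required by (T1).

\emph{The case $i=1$.} Put $\rho_n=\rho|_{[n,\infty]}$. Let
$G_n\subset\pi_1(W_n)$ consist of the classes $[\rho_n^{-1}\ell\rho_n]$, where
$\ell$ is a loop in the manifold $V_n$ based at $\rho(n)$. These groups are
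countable and form a subtower, so their $\lim$ is trivial. Given
$g_n=[\rho_n^{-1}\ell_n\rho_n]$, consider the path
\[
\alpha_n=\ell_n\cdot\rho|_{[n,n+1]}\cdot\ell_{n+1}\cdot\rho|_{[n+1,n+2]}\cdots
\]
from $\rho(n)$ to $\infty$. The classes $x_n=[\rho_n^{-1}\alpha_n]$ solve
$x_n=g_nx_{n+1}$. They lie in $G_n$, by Lemma \ref{push} applied to the loop
$\alpha_n\rho_n^{-1}$. So $\{G_n\}$ is pro-trivial by (T1). For each $n$, fix
$m(n)\geq n$ such that $G_{m(n)}\to G_n$ is trivial.

Call a loop based at $\infty$ an \emph{excursion} if it meets $\infty$ only at
its endpoints. By Lemma \ref{push}, an excursion in $W_{m(n)}$ is freely
homotopic there to a loop in the connected set $V_{m(n)}$. Its class is thus
conjugate to an element of $G_{m(n)}$, and it contracts in $W_n$. An arbitrary
based loop in $W_{m(n)}$ is constant outside countably many excursions, and for
each $j$ all but finitely many of these lie in $W_{m(j)}$. We can therefore
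contract all of them in $W_n$, fixing their endpoints, in such a way that for
each $j$ only finitely many contractions leave $W_j$. These contractions fit
together to a continuous null-homotopy. So $\{\pi_1(W_n)\}$ is pro-trivial, and
so is its abelianization $\{H_1(W_n)\}$.

\emph{The case $2\leq i\leq r$.} Since $H_i(X)=0$, the group $H_i(W_n)$ is a
quotient of $H_{i+1}(X,W_n)\cong H_{i+1}(N,V_n)$, which is countable. By
induction and (T2), the towers $\{H_i(W_n)\}$ and $\{\pi_i(W_n)\}$ are
pro-isomorphic. So the first has trivial $\lim$ and $\lim^1$, and both are
pro-trivial by (T1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{one} in general]
By Lemma \ref{local} and universal coefficients, $\{\tilde H_i(W_n;A)\}$ is
pro-trivial for $i\leq r$. Consider the exact sequences
\[
\tilde H_q(X;A)\longrightarrow H_q(X,W_n;A)\longrightarrow\tilde H_{q-1}(W_n;A).
\]
For $q\leq r$ the left term is zero, so the middle tower is pro-trivial. For
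$q=r+1$ the middle tower satisfies the Mittag-Leffler condition, its stable
images being those of $\tilde H_{r+1}(X;A)$. By excision, these are the towers
$\{H_q(N,V_n;A)\}$.

The locally finite chains of $N$ are the inverse limit of the surjective tower
of complexes $C_*(N,V_n;A)$. Poincar\'e duality and the Milnor sequence give
\[
0\longrightarrow{\lim}^1H_{q+1}(N,V_n;A)\longrightarrow\bH_q(N;A)
\longrightarrow\lim H_q(N,V_n;A)\longrightarrow0.
\]
Both ends vanish for $q\leq r$, so $\gap(N)\geq r+1$.
\end{proof}

\end{document}
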